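\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{thmin}{Theorem}
\renewcommand{\thethmin}{\Alph{thmin}}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{\bf Remark}
\newtheorem{example}[lemma]{\bf Example}
\newtheorem*{convention*}{\bf Convention}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{On field summands in the quantum homology\\ of toric Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Ostrover and Tyomkin proved that if the quantum homology of a toric
Fano manifold is semisimple, or contains a field as a direct summand, for the
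monotone symplectic form, then it has the same property for every toric
symplectic form. We give a short proof by linear algebra. The total dimension
of the field summands is the rank of a single matrix, and passing to the
monotone form amounts to setting the Novikov variable equal to $1$ in this
matrix. The argument applies to any symplectic form that can be deformed to a
monotone one.
\end{abstract}

\section{Introduction.}

Let $(X,\omega)$ be a closed connected symplectic manifold of dimension $2d$.
The degree $2d$ part $QH_{2d}(X,\omega)$ of its quantum homology is a finite
dimensional commutative algebra over a field of generalized Laurent series in a
variable $s$. Such an algebra is {\it semisimple} if it is a direct sum of
fields. It {\it contains a field as a direct summand} if it is the direct sum
of a field and another algebra, possibly zero.

Both properties matter in Hamiltonian dynamics. Entov and
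Polterovich~\cite{EP1} used the first to construct Calabi quasimorphisms, and
McDuff noticed that the second is enough for the construction
(see~\cite{EP2}). Since the algebra varies with $\omega$, one would like a test
that covers many forms at once. A toric Fano manifold carries a distinguished
toric form $\omega_0$ which is {\it monotone}, i.e.\ $[\omega_0]=\tau c_1(X)$
with $\tau>0$, and the main theorem of Ostrover and Tyomkin says that it
suffices to test this form.

\begin{thmin}[{\cite[Theorem 4.3]{OT}}]\label{thm:OT}
Let $\omega$ be any toric symplectic form on a toric Fano manifold $X$ of real
dimension $2d$.
\begin{enumerate}
\item[(i)] If $QH_{2d}(X,\omega_0)$ is semisimple, then so is
$QH_{2d}(X,\omega)$.
\item[(ii)] If $QH_{2d}(X,\omega_0)$ contains a field as a direct summand, then
so does $QH_{2d}(X,\omega)$.
\end{enumerate}
\end{thmin}

The proof in~\cite{OT} starts from the Batyrev--Givental presentation of
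quantum cohomology, and identifies it with the Jacobian ring of a
superpotential by means of the dual toric variety and Kushnirenko's theorem. It
then reduces to integral forms, shows that the critical schemes form a flat and
finite family near $s=1$, and compares the special and the generic fiber.

Our aim is to replace these steps by a comparison of two ranks. For a finite
dimensional commutative algebra $Q$, let $f(Q)$ be the sum of the dimensions of
its field summands. Both parts of Theorem~\ref{thm:OT} follow from one
inequality, in which neither a torus action nor rationality of $\omega$ is
assumed.

\begin{thmin}\label{thm:main}
Let $(X,\omega_0)$ be a closed connected monotone symplectic manifold of
dimension $2d$, and let $\omega$ be joined to $\omega_0$ by a path of
symplectic forms. Then
$$f\bigl(QH_{2d}(X,\omega)\bigr)\ \ge\ f\bigl(QH_{2d}(X,\omega_0)\bigr).$$
\end{thmin}

We show that $f$ is the rank of multiplication by the square of the quantum
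Euler class. In a suitable basis, the matrix of this operator for $\omega_0$ is
obtained from the matrix for $\omega$ by substituting $s=1$, and a substitution
cannot raise the rank.

Several of the ideas come from earlier work. The specialization $s=1$ is the
guiding idea of~\cite{OT}. The quantum Euler class is due to Abrams~\cite{A},
who proved that the Euler class of a Frobenius algebra generates its socle, and
is invertible exactly when the algebra is semisimple. Building on this,
Caviedes Castro~\cite[Section 2]{C} showed that there is a field summand
exactly when the square of the Euler class is non-zero. Lemma~\ref{lem:rank}
below merges these two criteria. We prove it in full, using the trace
computation that appears in~\cite{C} and bypassing the description of the
socle. Proposition~\ref{prop:product} is a standard rescaling; compare
Maydanskiy and Mirabelli~\cite[Section 1.6]{MM}, who use it in the monotone
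case and then appeal to~\cite{OT} for the other forms. Our contribution is the
observation that these elementary facts already prove Theorem~\ref{thm:OT}, in
the sharper form of Theorem~\ref{thm:main}.

We mention two other related developments. Usher~\cite[Sections 6, 7]{U} treats
quantum homology as one algebra attached to a whole deformation class of forms,
a point of view that we share, and studies both properties in this family by
scheme-theoretic methods. Galkin~\cite{G} found a non-degenerate positive
critical point of the monotone superpotential. Thus the hypothesis of (ii)
always holds, and he invokes (ii) to pass to arbitrary toric forms. Judd and
Rietsch~\cite{JR} construct a positive critical point directly over generalized
Puiseux series. This approach reaches quantum homology through the Jacobian
ring, and does not address (i). Neither development is used below.

\medskip
\noindent{\bf Structure of the paper:} Section~\ref{sec:prelim} contains the
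rank formula for $f$ and the one fact we need about toric forms. In
Section~\ref{sec:qh} we recall the quantum product and rescale it.
Theorems~\ref{thm:main} and~\ref{thm:OT} are proved in Section~\ref{sec:proof}.
Section~\ref{sec:examples} gives two examples and a closing remark.

\section{Preliminaries and conventions.}\label{sec:prelim}

\subsection{Algebraic preliminaries}

\begin{convention*}
In this subsection $Q$ is a finite dimensional commutative associative algebra
with unit over a field $\FF$ of characteristic zero. Multiplication by $a\in Q$
is denoted by $L_a$.
\end{convention*}

The algebra $Q$ is, in a unique way, a direct sum of local algebras, and in
each of them every element is either invertible or
nilpotent~\cite[Chapter 8]{AM}. The number $f(Q)$ is the total $\FF$-dimension
of those local summands that are fields. Thus $Q$ is semisimple if and only if
$f(Q)=\dim Q$, and it contains a field as a direct summand if and only if
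$f(Q)>0$.

A {\it Frobenius form} on $Q$ is a non-degenerate symmetric bilinear form
satisfying $\langle ab,c\rangle=\langle a,bc\rangle$. Given such a form, choose
a basis $e_1,\dotsc,e_n$ with dual basis $e^1,\dotsc,e^n$. The {\it Euler
class} is $E=\sum_i e_ie^i$.

\begin{lemma}[cf.\ \cite{A,C}]\label{lem:rank}
If $Q$ carries a Frobenius form, then $f(Q)=\rank L_{E^2}$.
\end{lemma}

\begin{proof}
For every $a\in Q$ we have
$$\tr L_a=\sum_i\langle ae_i,e^i\rangle=\langle E,a\rangle .$$
If $a$ is nilpotent, then so is $ab$ for every $b$, whence
$\langle Ea,b\rangle=\tr L_{ab}=0$. Therefore {\it $E$ annihilates every
nilpotent element}.

Let $B$ be a local summand of $Q$, with unit $u$. Suppose that $B$ is a field.
Since $\langle Eu,1\rangle=\tr L_u=\dim B\ne0$, the element $Eu\in B$ is
non-zero, and so $E^2B=B$. Suppose that $B$ is not a field. Then it contains a
non-zero nilpotent element, which $Eu$ annihilates. So $Eu$ is not invertible
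in $B$, hence is nilpotent, hence is annihilated by $E$. This gives $E^2B=0$.
Thus the image of $L_{E^2}$ is the sum of the field summands.
\end{proof}

\subsection{Toric symplectic forms}\label{subsec:toric}

Let $X=X_\Sigma$ be the smooth toric Fano variety of a fan $\Sigma$. As
in~\cite{OT}, the toric symplectic forms on $X$ are those whose moment polytope
has normal fan $\Sigma$, and $\omega_0$ is the one with reflexive moment
polytope. Up to symplectomorphism, each of them is a K\"ahler form for the
complex structure of $X_\Sigma$ (see~\cite{D,Gu}). A convex combination of
K\"ahler forms is K\"ahler. Hence every toric form $\omega$ is joined to
$\omega_0$ by the path of symplectic forms $(1-t)\omega_0+t\omega$,
$0\le t\le1$.

\section{The Quantum Cohomology}\label{sec:qh}

\subsection{Definition and standard properties}

We follow the conventions of~\cite{OT}. Let $\KK$ be the field of series
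$\sum_{\lambda\in\RR}a_\lambda s^\lambda$, $a_\lambda\in\CC$, that have only
finitely many non-zero terms with $\lambda\le C$ for each $C$. Put
$$QH^*(X,\omega)=H^*(X,\QQ)\otimes_\QQ\KK[q,q^{-1}],\qquad \deg s=0,\quad\deg q=2,$$
and write $\langle a,b\rangle=\int_Xa\cup b$. The quantum product of
$a,b\in H^*(X,\QQ)$ is
$$a*b=\sum_A(a*b)_A\,s^{\omega(A)}q^{c_1(A)},\qquad\text{where}\quad
\langle(a*b)_A,c\rangle=GW_A(a,b,c)\ \text{ for all }c.$$
Here $A$ runs over the spherical homology classes, and $GW_A$ is the genus zero
three-point Gromov--Witten invariant. The degree zero part $QH^0(X,\omega)$ is a
commutative associative $\KK$-algebra with unit. Poincar\'e duality, together
with $s\mapsto s^{-1}$ and $q\mapsto q^{-1}$, identifies it with
$QH_{2d}(X,\omega)$, so we work with $QH^0$ from now on.

We use three foundational properties of the invariants
(see~\cite[Chapters 7, 11]{MS} for the semi-positive case, and~\cite{FO,LT} in
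general).
\begin{enumerate}
\item[(G1)] $GW_A$ is symmetric on classes of even degree. On homogeneous
classes $a,b,c$ it vanishes unless $\deg a+\deg b+\deg c=2d+2c_1(A)$.
\item[(G2)] For each $C$, only finitely many $A$ with $\omega(A)\le C$ have
$GW_A\ne0$. This is Gromov compactness.
\item[(G3)] The class $c_1$ and the invariants $GW_A$ are constant along a path
of symplectic forms.
\end{enumerate}
In the toric case, (G3) reflects the fact that the complex structure of $X$,
and every nearby almost complex structure, is tamed by both $\omega$ and
$\omega_0$. The same spheres are therefore counted for both forms.

\subsection{The rescaled product}

Let $\omega_0$ and $\omega$ be as in Theorem~\ref{thm:main}, with
$[\omega_0]=\tau c_1$. Put $H=H^{\rm even}(X,\QQ)\otimes_\QQ\KK$, and extend
$\langle\cdot,\cdot\rangle$ and $GW_A$ to $H$ by $\KK$-linearity. By (G3), none
of these data depends on $\omega$.

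\begin{proposition}\label{prop:product}
The $\KK$-algebra $QH^0(X,\omega)$ is isomorphic to $H$ with the product
$\circ_\omega$ determined by
\begin{equation}\label{eq:product}
\langle a\circ_\omega b,c\rangle=\sum_AGW_A(a,b,c)\,s^{\omega(A)-\omega_0(A)} .
\end{equation}
The sum is finite, and $\langle\cdot,\cdot\rangle$ is a Frobenius form for
$\circ_\omega$.
\end{proposition}

\begin{proof}
If $GW_A\ne0$, then $c_1(A)\le2d$ by (G1), so $\omega_0(A)\le2d\tau$. By (G2)
applied to $\omega_0$, there are finitely many such $A$.

Define a $\KK$-linear isomorphism $\Phi\colon H\to QH^0(X,\omega)$ by
$\Phi(a)=a\,(s^\tau q)^{-k}$ for $a\in H^{2k}(X,\QQ)$. If $a$ and $b$ have
degrees $2k$ and $2l$, then $(a*b)_A$ has degree $2(k+l-c_1(A))$ by (G1).
Hence
\begin{align*}
\Phi(a)*\Phi(b)&=\sum_A(a*b)_A\,s^{\omega(A)}q^{c_1(A)}(s^\tau q)^{-k-l}\\
&=\sum_A s^{\omega(A)-\tau c_1(A)}\,\Phi\bigl((a*b)_A\bigr),
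\end{align*}
which is~\eqref{eq:product}. Finally, the pairing on $H$ is symmetric, it is
non-degenerate by Poincar\'e duality, and the right-hand side
of~\eqref{eq:product} is symmetric in $a,b,c$ by (G1).
\end{proof}

\section{Proof of the Main Results}\label{sec:proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
Let $R\subset\KK$ be the subring of finite sums $\sum a_\lambda s^\lambda$, with
arbitrary real exponents. Substituting $s=1$ is a ring homomorphism
$$\varepsilon\colon R\to\CC,\qquad \sum a_\lambda s^\lambda\mapsto\sum a_\lambda .$$
Fix dual bases $\{e_i\}$ and $\{e^i\}$ of $H^{\rm even}(X,\QQ)$. By
Proposition~\ref{prop:product}, the structure constants of $\circ_\omega$ in the
basis $\{e_i\}$ lie in $R$. Moreover, $\varepsilon$ sends them to the structure
constants of $\circ_{\omega_0}$, because all the exponents
in~\eqref{eq:product} vanish when $\omega=\omega_0$.

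Let $M_\omega$ be the matrix, in the basis $\{e_i\}$, of
$\circ_\omega$-multiplication by the square of $\sum_ie_i\circ_\omega e^i$. Its
entries are polynomials in the structure constants, with rational coefficients
that do not depend on $\omega$. So they lie in $R$, and
$\varepsilon(M_\omega)=M_{\omega_0}$. Consequently, if a minor of
$M_{\omega_0}$ is non-zero, then so is the corresponding minor of $M_\omega$.
By Lemma~\ref{lem:rank},
\[
f\bigl(QH^0(X,\omega)\bigr)=\rank M_\omega\ \ge\ \rank M_{\omega_0}
=f\bigl(QH^0(X,\omega_0)\bigr).\qedhere
\]
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:OT}}]
By Subsection~\ref{subsec:toric}, Theorem~\ref{thm:main} applies to $\omega$ and
$\omega_0$. Both algebras have dimension $n=\dim_\KK H$. If $f=n$ for
$\omega_0$, then $f=n$ for $\omega$, which is (i). If $f>0$ for $\omega_0$, then
$f>0$ for $\omega$, which is (ii).
\end{proof}

\section{Examples and Remarks}\label{sec:examples}

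\begin{example}
Let $X=\CC P^1\times\CC P^1$, and let $x,y\in H^2(X,\QQ)$ be the standard
generators. Then $x\circ_\omega x=s^\alpha$, $y\circ_\omega y=s^\beta$ and
$x\circ_\omega y=xy$, where $\alpha$ and $\beta$ are the integrals of
$\omega-\omega_0$ over the two factors. The basis dual to $1,x,y,xy$ is
$xy,y,x,1$. Thus $E=4xy$, and $M_\omega=16s^{\alpha+\beta}I$ specializes to
$M_{\omega_0}=16I$. Both matrices have rank $4$.
\end{example}

\begin{example}
The inequality in Theorem~\ref{thm:main} can be strict. For the toric Fano
$4$-fold of~\cite[Section 5]{OT} the algebra $QH_8(X,\omega_0)$ is not
semisimple, while $QH_8(X,\omega)$ is semisimple for a generic toric form
$\omega$ by~\cite[Theorem 4.1]{OT}.
\end{example}

\begin{remark}
Let us explain why the intermediate results of~\cite{OT} are not needed. The
reduction to rational forms (Lemma 4.2 there) serves to put the problem over
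the Noetherian ring $\CC[s^{\pm1}]$, whereas minors can be specialized over any
commutative ring. Flatness and finiteness (Claim 4.4) require proof for an
algebra given by generators and relations, whereas the
products~\eqref{eq:product} are written in a fixed basis from the start. The
comparison of reduced points in the two fibers (Lemma 4.5) is replaced by
Lemma~\ref{lem:rank}. The superpotential remains a convenient tool for checking
the hypotheses of Theorem~\ref{thm:OT} in examples.
\end{remark}

\end{document}
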